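# The Rate of Convex Relaxations for Group Testing With Near-Constant Tests-per-Item

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study noiseless nonadaptive group testing with $K=\Theta(N^\theta)$ defectives among $N$ items, under the near-constant column weight design of Johnson, Aldridge and Scarlett. They asked whether practical decoders, such as linear programming, can have a higher rate than the simple DD algorithm. We show that linear programming cannot, and that neither can the sum-of-squares hierarchy at any degree up to $K/\mathrm{polylog}\,K$. All these decoders have maximum achievable rate exactly $\ln 2\cdot\min\{1,(1-\theta)/\theta\}$, although the design supports rate $1$ for $\theta\le 0.409$. Above rate $\ln 2$, every optimal solution of these relaxations puts a vanishing fraction of its weight on the defectives, and branch-and-bound needs $\exp(K/\mathrm{polylog}\,K)$ steps. We also find the exact rate of linear programming for Bernoulli designs. No computational assumption is used.

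## I. Introduction and definitions

Group testing, which goes back to Dorfman [2], is the problem of finding a few defective items in a large population by testing pools of items. A test is positive exactly when its pool contains a defective. We consider the nonadaptive problem, where all pools are chosen before any outcome is seen. See [3] for a survey.

Johnson, Aldridge and Scarlett [1] showed that giving every item almost the same number of tests improves on the older Bernoulli design. They left two kinds of question open. The first concerned the best rate possible with unlimited computation, and was settled in [7], [8]. The second asked whether practical decoders, in particular SCOMP and linear programming, can beat the DD algorithm. SCOMP cannot [7]. For linear programming, to our knowledge, it was known only that its rate is at least that of DD [6]. We answer this question, both for linear programming and for the much stronger sum-of-squares hierarchy.

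There are $N$ items. The defective set $\mathcal K$ is uniform among the sets of size $K=\Theta(N^\theta)$, where $\theta\in(0,1)$ is fixed. There are $T$ tests, and $x_{ti}\in\{0,1\}$ records whether test $t$ contains item $i$. "With high probability" means with probability tending to $1$ as $N\to\infty$.

**Definition 1.** Fix $\nu>0$. In the *near-constant column weight design*, each item independently draws $L=\nu T/K$ tests uniformly with replacement, and joins them. (Rounding $L$ has no effect below.) In the *Bernoulli design*, the $x_{ti}$ are independent and equal $1$ with probability $\nu/K$.

**Definition 2.** The set $\mathcal{PD}$ of *possible defectives* consists of the items that lie in no negative test. A nondefective member of $\mathcal{PD}$ is *masked*. The DD algorithm outputs the items that are the only possible defective in some positive test. A subset of $\mathcal{PD}$ is *satisfying* if it meets every positive test, and the SSS algorithm outputs a smallest satisfying set.

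SSS is an integer program. The following relaxation is due to Malioutov and Malyutov [5].

**Definition 3.** The program LP minimises $\sum_i z_i$ over $z\in[0,1]^N$, subject to $z_i=0$ for $i\notin\mathcal{PD}$ and $\sum_i x_{ti}z_i\ge1$ for every positive test $t$.

The sum-of-squares hierarchy [14], [15] tightens LP by a sequence of semidefinite programs.

**Definition 4.** Let $d\ge2$ be even. A *pseudo-expectation of degree $d$* is a linear functional $\tilde{\mathbb E}$ on real polynomials in $z_1,\dots,z_N$ of degree at most $d$. It must satisfy the following, for every polynomial $f$ for which the argument has degree at most $d$:

1. $\tilde{\mathbb E}[1]=1$ and $\tilde{\mathbb E}[f^2]\ge0$;
2. $\tilde{\mathbb E}[(z_i^2-z_i)f]=0$ for all $i$, and $\tilde{\mathbb E}[z_if]=0$ for $i\notin\mathcal{PD}$;
3. $\tilde{\mathbb E}[(\sum_i x_{ti}z_i-1)f^2]\ge0$ for every positive test $t$.

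It has *weight $J$* if also $\tilde{\mathbb E}[(\sum_i z_i-J)f]=0$ for all such $f$. The program $\mathrm{SOS}_d$ minimises $\sum_i\tilde{\mathbb E}[z_i]$ over pseudo-expectations of degree $d$. Its solution is the vector $z=(\tilde{\mathbb E}[z_i])_i$.

Each program gives a decoder: find an optimal $z$ and output $\{i:z_i>\tau\}$, for a fixed $\tau\in[0,1)$.

We show the following:

- For the near-constant column weight design, LP and $\mathrm{SOS}_d$ have the same rate as DD, even when $d$ is almost linear in $K$. (Theorem 2)
- At a sharp threshold, the weight that these programs give to the defectives drops from $(1-o(1))K$ to $o(K)$. (Theorem 3)
- Above the threshold, the hierarchy cannot certify the status of a single possible defective, even if it is told $K$. (Theorem 4)
- Running SSS by branch-and-bound takes time nearly exponential in $K$. (Theorem 5)
- For the Bernoulli design, LP again has the same rate as DD. (Theorem 6)

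Section II states these results and discusses related work. Section III explains when the decoders succeed and why they fail. Section IV contains the proofs, with two technical lemmas deferred to the appendices.

## II. Further definitions and main results

### A. The rate of group testing

The *rate* is $\log_2\binom NK/T$. We assume throughout that it converges to some $R\in(0,\infty)$, so that
$$T\sim \frac{K\log_2(N/K)}{R},\qquad L=\Theta(\ln K).$$
The *maximum achievable rate* of a decoder is the supremum of those $R$ for which, for some fixed $\nu$, it outputs $\mathcal K$ with high probability. We use the following known results.

**Theorem 1.**

(a) *For the near-constant column weight design, DD has maximum achievable rate at least $\ln2\cdot\min\{1,(1-\theta)/\theta\}$* [1, Theorem 3]. *No decoder exceeds $\min\{1,\ln2\cdot(1-\theta)/\theta\}$* [1, Theorem 4]. *Exhaustive search with $\nu=\ln2$ attains the latter bound* [7].

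(b) *For the Bernoulli design, DD has maximum achievable rate at least $\frac1{\mathrm e\ln2}\min\{1,(1-\theta)/\theta\}$* [4]. *No decoder exceeds $\frac1{\mathrm e\ln2}\cdot\frac{1-\theta}\theta$* [9].

So for $\theta<1/2$ there is room to improve on DD. For $\theta\le0.409$, the rate $\ln 2$ in part (a) corresponds to $44\%$ more tests than exhaustive search needs.

### B. Main results

Write
$$\rho=1-\mathrm e^{-\nu},\qquad \lambda=\frac\nu\rho>1,\qquad R_\nu=\nu\log_2\frac1\rho,\qquad d^*=\frac{K}{(\ln K)^{46}}.$$
The largest value of $R_\nu$ is $\ln2$, attained at $\nu=\ln2$. By a *relaxation* we mean LP, or $\mathrm{SOS}_d$ for any even $d\le d^*$, where $d$ may grow with $N$. We have not optimised the powers of $\ln K$. Theorems 2–5 concern the near-constant column weight design.

**Theorem 2.** *For every $\theta\in(0,1)$ and $\tau\in[0,1)$, every relaxation has maximum achievable rate exactly*
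$$\ln 2\cdot\min\Big\{1,\frac{1-\theta}{\theta}\Big\}.$$

Thus semidefinite programs of size $\exp(K^{1-o(1)})$ have the same rate as two passes through the test matrix. Our next result shows that they do not fail narrowly.

**Theorem 3.** *Fix $\alpha>0$. With high probability, every optimal solution $z$ of every relaxation satisfies*
$$\sum_{i\in\mathcal K}z_i\ge(1-\alpha)K\quad\text{if }R<R_\nu,\qquad\qquad \sum_{i\in\mathcal K}z_i\le\alpha K\quad\text{if }R>R_\nu .$$

One might hope to repair the relaxation by telling it $K$. One might also tell it that the number of defectives in a positive test is asymptotically $\mathrm{Poisson}(\nu)$, conditioned to be nonzero. The next theorem, from which the others for this design follow, shows that a false solution survives both additions.

**Theorem 4.** *Let $R>R_\nu$, fix $\kappa\in(1/\lambda,1)$, and let $J=J(N)$ be an integer with $\kappa K\le J\le K$. With high probability, the following hold for all even $d\le d^*$.*

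(a) *There is a pseudo-expectation of degree $d$ and weight $J$ with $\tilde{\mathbb E}[z_i]=0$ for all $i\in\mathcal K$.*

(b) *At the largest such degree, it can be chosen to induce a probability distribution on the items of each test. If $J=K$, the induced law of the number of ones in a uniformly chosen positive test converges to $\mathrm{Poisson}(\nu)$ conditioned to be nonzero.*

(c) *For every $i\in\mathcal{PD}$ and $b\in\{0,1\}$, some pseudo-expectation of degree $d$ and weight $K$ has $\tilde{\mathbb E}[z_i]=b$.*

For $\nu=\ln2$ we have $1/\lambda\approx0.721$. So the hierarchy cannot rule out a satisfying set of $0.73K$ nondefectives, even at rates where $\mathcal K$ is the only satisfying set of size at most $K$.

SSS is usually run by branch-and-bound. Consider a finite binary tree in which each internal node names an item $i$, and its two outgoing edges impose $z_i=0$ and $z_i=1$. We call it a *pruning tree* if, at every leaf, LP with the imposed constraints has no feasible point of value at most $K-1$. Branch-and-bound with LP bounds must build such a tree to prove that a satisfying set of size $K$ is smallest.

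**Theorem 5.** *If $R>R_\nu$, then with high probability every pruning tree has at least $\exp(K/(\ln K)^{52})$ leaves.*

Our last result treats the other standard design.

**Theorem 6.** *For the Bernoulli design, the LP decoder with $\tau=0$ has maximum achievable rate exactly $\frac1{\mathrm e\ln 2}\min\{1,(1-\theta)/\theta\}$.*

### C. Related work

Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick found the thresholds of DD and SCOMP for this design [7]. They later attained the optimal rate in polynomial time with a different, spatially coupled, design [8].

For the standard designs, the evidence on efficient decoding has been mixed, as Chen and Scarlett note [13]. Iliopoulos and Zadik [10] gave evidence that local search might reach the optimal rate for approximate recovery under Bernoulli designs. Lovig and Zadik [12] later proved that a class of Markov chain methods does not. Coja-Oghlan, Gebhard, Hahn-Klimroth, Wein and Zadik [11] proved lower bounds against low-degree polynomials for an associated detection problem. For constant column weights, their threshold meets the rate $\ln2$ only as $\theta\to0$. Our results concern a different class of algorithms, and are sharp for every $\theta$.

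Our proof builds on lower bounds for random constraint satisfaction, which began with Grigoriev [16] and Schoenebeck [17]. The use of pairwise independence and closures is due to Benabbas, Georgiou, Magen and Tulsiani [18]. Its extension to sum-of-squares by local orthogonalisation is due to Barak, Chan and Kothari [19] and Kothari, Mori, O'Donnell and Witmer [20]. Lemmas 4–7 are a self-contained version of that method. What is new is that the method applies inside a planted group testing instance, right down to the DD threshold, with an exact weight constraint and the correct law for the test counts. The idea of imposing statistics of the planted solution is from Banks, Mohanty and Raghavendra [21]. The proof of Theorem 5 is in the spirit of the tree-size bounds of Pudlák and Impagliazzo [23].

## III. Decoding algorithms: further details

### A. When the relaxations succeed

Every solution of $\mathrm{SOS}_d$ is feasible for LP, and the indicator vector of $\mathcal K$ is feasible for every relaxation. An item output by DD is the only possible defective in some positive test, so it has $z_i=1$ at every feasible point. Hence, whenever DD succeeds, the indicator of $\mathcal K$ is the unique optimal solution. This observation is due to Aldridge [6].

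### B. Why they fail

About $\rho T$ tests are positive, and the defectives make $\nu T$ draws. So the defectives cover each positive test $\lambda>1$ times on average, while a fractional solution needs to cover it only once. When $R>R_\nu$, there are enough masked items to spread weight evenly over the positive tests, at a total cost of about $K/\lambda$. This defeats LP.

To defeat the hierarchy, we arrange some masked items into $J$ groups and pretend to pick one item at random from each. The same surplus lets the picks within any one test be pairwise independent and still always hit that test. We then show that these local distributions fit together up to degree $d^*$.

### C. Note on scope

We do not prove that every polynomial-time decoder fails above rate $\ln2$. Our results cover the relaxations, the certificates they provide, rounding at a fixed threshold, and branch-and-bound. The convergence in Theorem 4(b) is in distribution, and we do not claim that unbounded statistics of the test counts also match.

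## IV. Proofs of main results

Until Subsection H we use the near-constant column weight design. We take $N$ sufficiently large throughout.

### A. The number of masked items

Let $M$ be the number of positive tests and $G$ the number of masked items.

**Lemma 1.** *With high probability $M=(\rho+o(1))T$. There is a constant $\gamma>0$ such that, with high probability, $G\ge KN^\gamma$ if $R>R_\nu$, and $G\le KN^{-\gamma}$ if $R<R_\nu$.*

*Proof.* We argue as in [1]. We have $\mathbb EM=T(1-(1-1/T)^{KL})\sim\rho T$, and changing one draw changes $M$ by at most $1$. McDiarmid's inequality [22] gives the first claim.

Given $M$, the variable $G$ is binomial with mean
$$(N-K)(M/T)^L=K(N/K)^{1-R_\nu/R+o(1)}.$$
The other claims follow from the Chernoff bound and Markov's inequality. ∎

### B. A sparse system of groups

From here to the end of Subsection E, assume the hypotheses of Theorem 4, and let "test" mean positive test. Set
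$$Q=\lceil(\ln K)^2\rceil,\qquad m=\lfloor K/(\ln K)^{45}\rfloor,\qquad r=\lfloor m/10\rfloor\ge d^*.$$

Condition on $\mathcal K$, on its columns, and on which items are masked. Each masked item then makes $L$ independent uniform draws from the $M$ positive tests, independently of the other masked items. By Lemma 1, we may take the first $JQ$ masked items and split them in order into $J$ *groups* of size $Q$. We call these items the *support*.

Let $\partial t$ be the set of groups with an item in test $t$, and let $D_t=|\partial t|$. For a set $F$ of tests and a set $U$ of groups, put $\partial F=\bigcup_{t\in F}\partial t$ and
$$c_U(F)=\sum_{t\in F}(D_t-1)-|\partial F\setminus U|.$$

**Lemma 2.** *With high probability:*

(i) *$D_t/Q=\lambda J/K+o(1)$ uniformly in $t$, so that $Q+1<D_t\le2\lambda Q$;*

(ii) *all but $o(M)$ tests contain at most one item from each group;*

(iii) *$c_\emptyset(F)\le|F|/8$ whenever $|F|\le2m$.*

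The proof is in Appendix A. We fix an outcome with these properties. The rest of the construction is deterministic.

### C. The distribution within one test

**Lemma 3.** *If $D>Q+1$, there is a distribution $P_D$ on $\{0,1\}^D\setminus\{0\}$ whose coordinates are pairwise independent with mean $1/Q$. It can be chosen so that, if $Q\to\infty$ and $D/Q\to\lambda$, the number of ones converges in law to $\mathrm{Poisson}(\nu)$ conditioned to be nonzero.*

The proof is in Appendix B.

Let $\sigma=(\sigma_g)$ pick one item from each group $g$, uniformly and independently. Until the end of Subsection E, $\mathbb E$ denotes expectation over $\sigma$.

For each $g\in\partial t$, designate one item of $g$ that lies in $t$. Let $\xi_t\in\{0,1\}^{\partial t}$ record which groups pick their designated item. Let $w_t(\sigma)$ be the probability of $\xi_t$ under $P_{D_t}$, divided by its probability under independent $\mathrm{Bernoulli}(1/Q)$ coordinates.

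Then $w_t$ is a probability density that depends only on $\sigma_{\partial t}$. It vanishes when no picked item lies in $t$. By pairwise independence, $\mathbb E[w_t\mid\sigma_g,\sigma_{g'}]=1$ for any two groups $g,g'$. Its Hoeffding decomposition therefore has the form
$$w_t=1+\sum_{S\subseteq\partial t,\ |S|\ge3}w_{t,S}.\tag{1}$$
Here $w_{t,S}$ depends only on $\sigma_S$, and averages to zero over any single coordinate in $S$.

### D. The global functional

For any real function $f$ of $\sigma$, define
$$\tilde{\mathbb E}[f]=\sum_{F:\,|F|\le m}\mathbb E\Big[f\prod_{t\in F}(w_t-1)\Big].\tag{2}$$
A *diagram* on $F$ is a choice of $S_t\subseteq\partial t$ with $|S_t|\ge3$ for each $t\in F$. By (1), the product in (2) is the sum of $\prod_{t\in F}w_{t,S_t}$ over all diagrams on $F$.

**Lemma 4.** *Given a diagram on $F$ and a set $U$ of groups, let $a=\sum_{t\in F}|S_t\cap U|$. Let $b$ be the number of groups outside $U$ that lie in exactly one $S_t$. Then*
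$$b\ge a+|F|-2c_U(F).$$

*Proof.* Let $s=\sum_t|S_t|\ge3|F|$. The number of groups outside $U$ used by the diagram is at most $b+(s-a-b)/2$.

Shrink the sets $\partial t$ to the sets $S_t$, one element at a time. Each step lowers the sum of their sizes by $1$, and the size of their union outside $U$ by at most $1$. Hence
$$c_U(F)\ge s-|F|-\frac{s-a+b}2\ge\frac{|F|+a-b}{2}.\qquad∎$$

For a set $A$ of at most $r$ groups, choose $F_A$ to maximise $c_A(F)-|F|/4$ over $|F|\le2m$. Define
$$\bar A=A\cup\partial F_A,\qquad W_A=\prod_{t\in F_A}w_t.$$
The empty set gives the value $0$, while Lemma 2(iii) gives $c_A(F)\le|F|/8+|A|$. Therefore
$$|F_A|\le8|A|,\qquad|\bar A|\le17\lambda Q|A|.\tag{3}$$
If $F$ is disjoint from $F_A$, then $c_A(F\cup F_A)=c_A(F_A)+c_{\bar A}(F)$. So maximality gives
$$c_{\bar A}(F)\le|F|/4\qquad\text{whenever }F\cap F_A=\emptyset\text{ and }|F|\le m.\tag{4}$$

**Lemma 5.** *Let $A$ and $B$ be sets of at most $r$ groups, and let $\phi$ be a function of $\sigma_B$. There is a function $\psi$ of $\sigma_{\bar A}$ such that*
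$$\tilde{\mathbb E}[f\phi]=\mathbb E[W_Af\psi]\qquad\text{for every function $f$ of }\sigma_{\bar A}.$$
*If $B\subseteq\bar A$, then $\psi=\phi$. Otherwise $\psi$ is a sum of functions, each depending on fewer than $|B|$ groups of $\bar A$.*

*Proof.* In (2), write each $F$ as $F_1\cup F_2$, where $F_1\subseteq F_A$ and $F_2\cap F_A=\emptyset$. Both $f$ and the factors from $F_1$ depend only on $\sigma_{\bar A}$. We may therefore replace the remaining factors by the sum, over diagrams on $F_2$, of
$$\mathbb E\Big[\phi\prod_{t\in F_2}w_{t,S_t}\ \Big|\ \sigma_{\bar A}\Big].\tag{5}$$

This vanishes if some group outside $\bar A\cup B$ lies in exactly one $S_t$. For a nonzero term, Lemma 4 with $U=\bar A$ and (4) thus give
$$a+|F_2|/2\le b\le|B\setminus\bar A|.\tag{6}$$
In particular $|F_2|\le2r$. By (3), the restriction $|F_1|+|F_2|\le m$ then holds for every $F_1\subseteq F_A$, and summing over $F_1$ produces $W_A$. This proves the identity, with $\psi$ the sum of the terms (5).

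If $B\subseteq\bar A$, then (6) forces $F_2=\emptyset$, so $\psi=\phi$. Otherwise, each term (5) depends on at most $|B\cap\bar A|+a$ groups. This is less than $|B|$: by (6) when $F_2\ne\emptyset$, and because $a=0$ when $F_2=\emptyset$. ∎

Taking $B=\emptyset$ gives
$$\tilde{\mathbb E}[f]=\mathbb E[W_Af]\qquad\text{for every function $f$ of }\sigma_{\bar A}.\tag{7}$$
Since $F_\emptyset=\emptyset$, we have $\tilde{\mathbb E}[1]=1$. So each $W_A$ is a probability density, and $\tilde{\mathbb E}$ is a true expectation on any $r$ groups.

**Lemma 6.** *For every test $t$ we have $t\in F_{\partial t}$, and $\tilde{\mathbb E}[f]=\mathbb E[w_tf]$ for every function $f$ of $\sigma_{\partial t}$.*

*Proof.* If $t\notin F_{\partial t}$, then (4) with $F=\{t\}$ gives $D_t-1\le1/4$, which is false.

For the second claim, take $U=\partial t$. By (2), it suffices to show that no diagram on a nonempty set $F\not\ni t$ with $|F|\le m$ has $b=0$. Suppose one does. Since $c_U(F)=c_\emptyset(F\cup\{t\})+1$, Lemmas 2(iii) and 4 give
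$$a+|F|\le2+2\lfloor(|F|+1)/8\rfloor .$$
This forces $|F|\le3$, and hence $a+|F|\le2$.

If $|F|=1$, then $b=0$ implies $a\ge3$, a contradiction. If $|F|=2$, then $a=b=0$, so the two tests share at least three groups. Then $c_\emptyset(F)\ge1$, contradicting Lemma 2(iii). ∎

### E. Positivity and proof of Theorem 4

**Lemma 7.** *If $f$ is a sum of functions, each depending on at most $r$ groups, then $\tilde{\mathbb E}[f^2]\ge0$.*

*Proof.* List the sets of at most $r$ groups as $A_1,A_2,\dots$, in order of nondecreasing size. Let $V_n$ be the space of functions of $\sigma_{A_n}$. We prove the claim on $V_1+\dots+V_n$ by induction on $n$. It is clear for $n=1$, where the functions are constant.

Write $f=f_0+\phi$, with $f_0\in V_1+\dots+V_{n-1}$ and $\phi\in V_n$. Put $A=A_n$, and let $V'$ be the sum of those $V_i$ with $i<n$ and $A_i\subseteq\bar A$. Let $\phi'$ be an orthogonal projection of $\phi$ onto $V'$ for the positive semidefinite form $(u,v)\mapsto\mathbb E[W_Auv]$. Set $y=\phi-\phi'$, which is a function of $\sigma_{\bar A}$.

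Take $i<n$ and $\chi\in V_i$. Lemma 5 gives $\tilde{\mathbb E}[y\chi]=\mathbb E[W_Ay\psi]$, and we claim that $\psi\in V'$. If $A_i\subseteq\bar A$, this holds because $\psi=\chi$. Otherwise $\psi$ is a sum of functions on subsets of $\bar A$ of size less than $|A_i|$, and all such subsets precede $A_n$. So $\tilde{\mathbb E}[y\chi]=0$ in both cases. It follows that
$$\tilde{\mathbb E}[f^2]=\tilde{\mathbb E}[y^2]+\tilde{\mathbb E}[(f_0+\phi')^2].$$
The first term is nonnegative by (7), and the second by induction. ∎

*Proof of Theorem 4.* (a) Substitute $z_i=\mathbb 1[\sigma_g=i]$ for each item $i$ in a group $g$, and $z_i=0$ outside the support. A polynomial of degree $k$ becomes a sum of functions of at most $k$ groups each, and we evaluate it by (2).

The relations $z_i^2=z_i$ and $\sum_iz_i=J$ hold identically. So does $z_i=0$ for $i\in\mathcal K$ and for $i\notin\mathcal{PD}$. Together with Lemma 7, this gives everything except condition 3 of Definition 4.

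For a test $t$, the quantity $s_t=\sum_ix_{ti}z_i-1$ is a function of $\sigma_{\partial t}$ with values in $\{-1,0,1,\dots\}$. Write
$$s_t=u^2-v,\qquad u=\sqrt{\max\{s_t,0\}},\qquad v=\mathbb 1[s_t=-1].\tag{8}$$
We have $vw_t=0$, and $t\in F_{\partial t}$ by Lemma 6. So Lemma 5 with $A=\partial t$ gives
$$\tilde{\mathbb E}[v\phi]=0\qquad\text{whenever $\phi$ depends on at most $r$ groups}.\tag{9}$$
If $\deg f\le r/2$, it follows that $\tilde{\mathbb E}[s_tf^2]=\tilde{\mathbb E}[(uf)^2]$. This is nonnegative by Lemma 7, because $D_t\le r/2$.

(b) A test contains at most $2\lambda Q^2=o(d^*)$ items of the support. So the pseudo-expectation determines their joint law, which by Lemma 6 is the law under the density $w_t$. For the tests in Lemma 2(ii), the number of ones is therefore distributed as under $P_{D_t}$. When $J=K$, we have $D_t/Q\to\lambda$ uniformly, and Lemma 3 applies.

(c) Lemma 1 supplies enough masked items to run the construction on two disjoint supports. Do this for $J=K$, and again for $J=K-1$. Given $i\in\mathcal{PD}$, use a support that does not contain $i$. For $b=0$, take $J=K$. For $b=1$, take $J=K-1$ and substitute $z_i=1$. This adds either $0$ or $\tilde{\mathbb E}[f^2]\ge0$ to the left side of condition 3, so all the conditions still hold. ∎

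### F. Proofs of Theorems 3 and 2

*Proof of Theorem 3.* Suppose first that $R<R_\nu$. A test is *private* to a defective if it contains that defective and no other. As in Lemma 1, with high probability the other $K-1$ defectives cover $(\rho+o(1))T$ tests. Since $L\to\infty$, a given defective has a private test with probability $1-o(1)$. By Markov's inequality, all but $o(K)$ defectives have one.

The masked items meet at most $GL=o(K)$ tests, and each test is private to at most one defective. So DD finds $(1-o(1))K$ defectives. These have $z_i=1$ by Section III-A.

Now suppose that $R>R_\nu$. We may assume $\alpha<1$. Put
$$j=\lceil4/\alpha\rceil,\qquad c=\mathbb P\big(\mathrm{Poisson}(\alpha\nu/2)\ge j\big)>0.$$
Fix $S\subseteq\mathcal K$ of size $\lceil\alpha K/2\rceil$. The number of tests containing at least $j$ members of $S$ has mean $(c+o(1))T$. It depends on $O(T)$ independent draws, each of which changes it by at most $1$. By McDiarmid's inequality, it is at least $cT/2$ except with probability $\mathrm e^{-\Omega(T)}$. There are at most $2^K=\mathrm e^{o(T)}$ choices of $S$, so with high probability this holds for all of them.

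Let $z$ be feasible for LP with $\sum_{i\in\mathcal K}z_i>\alpha K$. At least $\alpha K/2$ defectives have $z_i\ge\alpha/2$. So at least $cT/2$ positive tests have $\sum_ix_{ti}z_i\ge2$. Each item is in at most $L$ tests, which gives
$$L\sum_iz_i\ge\sum_t\sum_ix_{ti}z_i\ge M+\frac{cT}2 .$$
Hence
$$\sum_iz_i\ge\Big(\frac1\lambda+\frac c{2\nu}-o(1)\Big)K.$$
Choose $\kappa$ with $1/\lambda<\kappa<\min\{1,\,1/\lambda+c/(2\nu)\}$. By Theorem 4(a), every relaxation has a solution of value $\lceil\kappa K\rceil$. So $z$ is not optimal for any of them. ∎

*Proof of Theorem 2.* The lower bound follows from Section III-A and Theorem 1(a). The upper bound $\ln2\cdot(1-\theta)/\theta$ is also in Theorem 1(a).

It remains to consider $R>\ln2$, in which case $R>R_\nu$ for every $\nu$. If $\tau>0$, a correct output requires $\sum_{i\in\mathcal K}z_i>\tau K$. If $\tau=0$, it requires
$$\sum_{i\in\mathcal K}z_i=\sum_iz_i\ge M/L=(1/\lambda+o(1))K.$$
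By Theorem 3, each of these has probability tending to zero. ∎

### G. Proof of the branch-and-bound lower bound

*Proof of Theorem 5.* Use the construction above with $J=K-1$, and fix a pruning tree. For a node $v$, let $I_v$ be the function of $\sigma$ indicating that all constraints on the path to $v$ hold. Put $\pi(v)=\tilde{\mathbb E}[I_v]$. Then $\pi$ equals $1$ at the root, and its value at an internal node is the sum of its values at the two children.

Let $\ell=\lfloor r/2\rfloor$. Cut each path at the first node where $\ell$ distinct items of the support have been fixed, and call these the *cut nodes*. At or above the cut, $I_v$ depends on at most $\ell$ groups, so $\pi(v)\ge0$ by (7).

Suppose that $v$ is at or above the cut and $\pi(v)>0$. Consider the vector with entries $\tilde{\mathbb E}[z_iI_v]/\pi(v)$. By (7), (8) and (9), it is feasible for LP. It also obeys the constraints on the path, and has value $K-1$. So $v$ is not a leaf of the pruning tree. It follows that $\pi$ sums to $1$ over the cut nodes.

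We now bound $\pi(v)$ at a cut node. Its path fixes items in at least $\ell/Q$ groups. Choose groups $g_1,g_2,\dots$ among these, so that $g_{n+1}\notin\bar A_n$, where $A_n=\{g_1,\dots,g_n\}$. By (3), we obtain at least $\ell/(17\lambda Q^2)$ groups.

For each $n$, let $\phi_n$ be the indicator of one constraint on the path that concerns an item of $g_n$. Every group meets some test, so Lemma 6 gives $\tilde{\mathbb E}[z_i]=1/Q$ on the support. Thus $\tilde{\mathbb E}[\phi_n]\le1-1/Q$.

Apply Lemma 5 with $A=A_n$, $B=\{g_{n+1}\}$ and $\phi=\phi_{n+1}$. The function $\psi$ is constant, and taking $f=1$ shows that it equals $\tilde{\mathbb E}[\phi_{n+1}]$. Hence the expectation of the product factorises. Using (7),
$$\pi(v)\le\tilde{\mathbb E}\Big[\prod_n\phi_n\Big]=\prod_n\tilde{\mathbb E}[\phi_n]\le\exp\Big(-\frac{\ell}{17\lambda Q^3}\Big).$$
So there are at least $\exp(\Omega(K/(\ln K)^{51}))$ cut nodes. Their subtrees are disjoint, and each contains a leaf. ∎

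### H. Proof of the Bernoulli rate

*Proof of Theorem 6.* By Section III-A and Theorem 1(b), it suffices to show failure when $R\ln2>1/\mathrm e$.

With high probability, there are $(\mathrm e^{-\nu}+o(1))T$ negative tests, and $M_1=(\nu\mathrm e^{-\nu}+o(1))T$ private tests. Also all but $o(K)$ defectives have a private test. Condition on the columns of the defectives, and assume these events.

Fix $a>1$ and let $w=\lceil aM_1/K\rceil$. Call a nondefective item *useful* if it is masked and lies in exactly $w$ private tests. By Stirling's formula, each nondefective is independently useful with probability $\exp(-(E(a)+o(1))T/K)$, where
$$E(a)=\nu\mathrm e^{-\nu}\Big(1+a\ln\frac a\nu-a+\nu\Big).$$

If $\nu>1$, then $E(\nu)=\nu\mathrm e^{-\nu}\le1/\mathrm e$. If $\nu\le1$, put $x=\nu-\ln\nu$; then $E(1)=x\mathrm e^{-x}\le1/\mathrm e$. In either case we can choose $a>1$ with $E(a)<R\ln2$. Since $T/K\sim\ln(N/K)/(R\ln2)$, with high probability there are $H\ge KN^\gamma$ useful items, for some constant $\gamma>0$.

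Given which items are useful, they occupy independent uniform $w$-subsets of the private tests. By the Chernoff bound, every private test contains at least $(1-o(1))Hw/M_1$ of them. Equal weights on the useful items therefore give a vector $y\in[0,1]^N$ that covers every private test, with total weight at most $(1+o(1))K/a$.

Every other positive test contains at least two defectives. So the average of $y$ and the indicator of $\mathcal K$ is feasible, and the optimal value is at most $(\frac12+\frac1{2a}+o(1))K$.

On the other hand, a feasible point supported on $\mathcal K$ has $z_i=1$ for every defective with a private test. Its value is $(1-o(1))K$, so it is not optimal, and the decoder fails. ∎

## V. Conclusions and open questions

For the near-constant column weight design, we have seen that:

- linear programming, and sum-of-squares up to degree $K/\mathrm{polylog}\,K$, have exactly the rate of DD;
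- above rate $\ln2$, their optimal solutions almost entirely miss the defectives;
- in the same range, branch-and-bound needs nearly exponential time.

Linear programming also has the rate of DD for Bernoulli designs. Three questions remain.

1. Does any polynomial-time decoder exceed rate $\ln2$ for the near-constant column weight design? A negative answer would need a computational assumption.
2. What is the rate of sum-of-squares for Bernoulli designs? Masked items there have atypically few tests, so our construction does not carry over directly.
3. What is the largest rate of linear programming over all designs?

## Appendix A. Proof of Lemma 2

Each group makes $QL$ independent uniform draws from the $M$ positive tests.

(i) The variable $D_t$ is binomial with parameters $J$ and $1-(1-1/M)^{QL}$. Its mean is
$$(1+o(1))\frac{JQL}M=\Big(\frac{\lambda J}K+o(1)\Big)Q.$$
By the Chernoff bound, a relative deviation of $Q^{-1/8}$ has probability $\exp(-\Omega((\ln K)^{3/2}))=o(1/M)$. A union bound proves the estimate. The stated inequalities follow because $1<\lambda\kappa\le\lambda J/K\le\lambda$.

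(ii) A given test contains two items of the same group with probability at most $JQ^2(L/M)^2=o(1)$. Apply Markov's inequality.

(iii) Fix $F$ with $1\le|F|=n\le2m$. Let $Y_g$ be the number of tests in $F$ that meet group $g$, and let $Z=\sum_g\max\{Y_g-1,0\}$. Then $c_\emptyset(F)=Z-n$. The $Y_g$ are independent, and $\mathbb P(Y_g\ge j)\le\beta^j/j!$, where $\beta=QLn/M$.

Put
$$\Lambda=\frac{JQ^2L^2}M=O((\ln K)^5),\qquad s=\frac{M}{\Lambda n}.$$
Then $s\ge1$ and $s\beta=M/(JQL)\le1$. Hence
$$\mathbb E\,s^{\max\{Y_g-1,0\}}\le1+\sum_{j\ge2}\frac{s^{j-1}\beta^j}{j!}\le1+s\beta^2 .$$
Since $Js\beta^2=n$, Markov's inequality gives $\mathbb P(Z\ge9n/8)\le\mathrm e^ns^{-9n/8}$. There are at most $(\mathrm eM/n)^n$ choices of $F$. So (iii) fails with probability at most
$$\sum_{n=1}^{2m}\Big(\mathrm e^2\Lambda^{9/8}(n/M)^{1/8}\Big)^n .$$
Since $2m/M=O((\ln K)^{-46})$, the expression in brackets is $O((\ln K)^{-1/8})$ uniformly in $n$. The sum therefore tends to zero. ∎

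## Appendix B. Proof of Lemma 3

Let $q=1/Q$. For $u\in(0,q]$, put
$$h=\frac{q(q-u)}{1-u}\in[0,q^2],\qquad c=\frac{(1-h)u}{1-(1-u)^D}.$$
With probability $h$, set all $D$ bits to $1$. Otherwise, take independent $\mathrm{Bernoulli}(u)$ bits, conditioned on not all being zero. Each bit has mean $c+h$, and each product of two distinct bits has mean $cu+h$.

As $u\to0$, the quantity $c(1-u)$ tends to $(1-q^2)/D$. This is less than $q(1-q)$, because $D>Q+1$. At $u=q$, it exceeds $q(1-q)$. By continuity, we can choose $u\in(0,q)$ with
$$c(1-u)=q(1-q).\tag{10}$$
For this choice,
$$c+h=\frac{q(1-q)+q(q-u)}{1-u}=q,\qquad cu+h=\frac{uq(1-q)+q(q-u)}{1-u}=q^2 .$$
So the bits are pairwise independent with mean $q$.

Now let $Q\to\infty$ with $D/Q\to\lambda$. Then $u,h\to0$ and $Du$ is bounded. Multiplying (10) by $D$ gives
$$\frac{Du}{1-\mathrm e^{-Du}}\to\lambda=\frac{\nu}{1-\mathrm e^{-\nu}} .$$
The function $y\mapsto y/(1-\mathrm e^{-y})$ is continuous and strictly increasing, so $Du\to\nu$. The Poisson limit of the binomial distribution completes the proof. ∎
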